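\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Cor}[Theorem]{Corollary}
\newtheorem{Hyp}[Theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{Rem}[Theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\I{\mathcal I}
\def\E{\mathcal E}
\def\Eq{\mathcal R}
\def\A{\mathbf A}
\def\PP{\mathcal P}
\def\eps{\epsilon}

\begin{document}

\title[Morse index and dimension of invariant sets]
{Morse index and dimension of invariant sets of damped wave equations in arbitrary domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{35L70, 35B41, 37L30}
\keywords{damped wave equation, attractor, fractal dimension, Morse index}

\begin{abstract}
Let $\I$ be a compact invariant set of the equation
$u_{tt}+\alpha u_t+\beta(x)u-\Delta u=f(x,u)$ with Dirichlet conditions in an
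arbitrary open subset of $\R^3$. If $f$ is analytic in $u$, or if $f$ is smooth
in $u$ and $\I$ contains finitely many equilibria, we show that the fractal
dimension of $\I$ is at most the largest Morse index, nullity included, of an
equilibrium in $\I$. This bound does not involve $\alpha$, and it is an
equality for global attractors with hyperbolic equilibria. For $f$ of class
$C^2$ we obtain a bound of order $1/\alpha$, and a bound independent of
$\alpha$ when the equilibria are finite in number. For every finite $k$,
examples of class $C^k$ show that these two bounds have the right order and
that the first one fails.
\end{abstract}
\maketitle

\section{Introduction}

Our subject is the equation
\begin{equation}\label{eq}
\begin{aligned}
u_{tt}+\alpha u_t+\beta(x)u-\Delta u&=f(x,u),&&t\geq0,\ x\in\Omega,\\
u&=0,&&t\geq0,\ x\in\partial\Omega,
\end{aligned}
\end{equation}
where $\Omega\subset\R^3$ is any open set, $\alpha>0$,
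$-\Delta+\beta\geq\lambda_1>0$, and $f$ grows at most cubically. We ask how
large the fractal dimension $\dim_F\I$ of a compact invariant set
$\I\subset H^1_0(\Omega)\times L^2(\Omega)$ can be.

For attractors in bounded domains, estimates by volume tracking go back to
Ghidaglia and Temam \cite{GT,Tem}. Prizzi \cite{P} treated uniformly $C^2$
unbounded domains, assuming that $0\leq\partial_uf(\cdot,0)\in L^r$ with $r>3$.
His bound has the size $(1+\alpha^{-1})^r\tilde C(\I)^r$, where $\tilde C(\I)$
majorizes $\|\partial_uf(\cdot,u)\|_{L^r}$ on $\I$.

The best estimates known to us are those of Ilyin, Kostianko and Zelik
\cite{IKZ}, for bounded domains. In dimension three they obtain the order
$\alpha^{-3}$ as $\alpha\to0$, and show that it is sharp for non-gradient
systems. For gradient equations such as (\ref{eq}) they compute the Lyapunov
dimension from the equilibria and deduce $\dim_F\leq C/\alpha$. The Lyapunov
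dimension of a nontrivial attractor really has this order, so volume tracking
can go no further. On the other hand, if the equilibria are hyperbolic, the
Hausdorff dimension of the attractor is their largest Morse index \cite{BV}.
It is left open in \cite{IKZ} which of the two behaviours the fractal dimension
follows; examples quoted there show that the two dimensions can differ for
gradient systems with hyperbolic equilibria.

We answer this question. For an equilibrium $e$, let $m(e)$ be the number of
nonpositive eigenvalues of $-\Delta+\beta-\partial_uf(\cdot,e)$, and let
$V_e=(\partial_uf(\cdot,e)-\lambda_1/4)_+$. Our main result, Theorem
\ref{main}, is the estimate
\begin{equation}\label{i1}
\dim_F\I\leq\max_{e\in\I}m(e)\leq C\sup_{e\in\I}\int_\Omega V_e^{3/2}\,dx
\qquad\text{for every }\alpha>0.
\end{equation}
It holds if $f$ is analytic in $u$, with no condition on the equilibria. It
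also holds if $f$ is smooth in $u$ and $\I$ contains finitely many equilibria,
possibly degenerate. No transversality is assumed. For an attractor with
hyperbolic equilibria the first inequality is an equality.

For $f$ of class $C^2$, under hypotheses weaker than those of \cite{P}, we
prove
\begin{equation}\label{i2}
\dim_F\I\leq C(\alpha+\alpha^{-1})\sup_{e\in\I}
\min\Big\{\int_\Omega V_e^2\,dx,\ \alpha^{-1}\int_\Omega V_e^{5/2}\,dx\Big\}
\end{equation}
(Theorem \ref{general}). If the equilibria are finite in number, we also prove
$\dim_F\I\leq\sum_em(e)$ (Theorem \ref{sum}). So in the hyperbolic case the
fractal dimension stays bounded as $\alpha\to0$.

One would like to have (\ref{i1}) under the hypotheses of \cite{P} alone, but
this is false. For every finite $k$, Theorem \ref{example} gives $C^k$
nonlinearities, obeying bounds uniform in $\alpha$, and invariant sets with
finitely many hyperbolic equilibria of bounded index, such that
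$\dim_F\I\geq c/\alpha$. In particular the exponent $2$ in (\ref{i2}), which
replaces $r>3$, cannot be lowered.

Section 2 contains the hypotheses and some preparatory facts. Section 3 treats
$C^2$ nonlinearities. In Section 4 we prove (\ref{i1}), by showing that $\I$ is
approximated exponentially well by iterates of centre-unstable manifolds and
covering these iterates by Yomdin's method \cite{Y}. Section 5 contains the
examples, and Section 6 the consequences for attractors.

\section{Notation, hypotheses and preliminaries}

\begin{Hyp}\label{h1}
$\sup_{y\in\R^3}\int_{|x-y|<1}|\beta|^\gamma dx<\infty$ for some $\gamma>3/2$,
and there is $\lambda_1>0$ with
$\int_\Omega(|\nabla u|^2+\beta u^2)\geq\lambda_1\|u\|_{L^2}^2$ for all
$u\in H^1_0(\Omega)$.
\end{Hyp}

This form is then the square of an equivalent norm on $H^1_0$ (see
\cite[Sect.~2]{P}). Let $\A$ be the associated operator in $L^2$, and fix
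$\lambda_0>0$ with $\A\geq-\lambda_0\Delta$. We put
$$Z_{-1}=L^2\times H^{-1},\qquad Z_0=H^1_0\times L^2,\qquad Z_1=D(\A)\times H^1_0.$$
The potential $\beta$ is in the Kato class, and $e^{-t\A}$ is dominated by the
Schr\"odinger semigroup on $\R^3$. Hence $D(\A)\subset L^\infty$ continuously,
for every $\Omega$ \cite[Sect.~B.2]{BS}.

\begin{Hyp}\label{h2}\
\begin{enumerate}
\item $f$ is measurable in $x$ and $C^2$ in $u$, $f(\cdot,0)\in L^2$, and
$|\partial_u^2f(x,u)|\leq C(1+|u|)$;
\item $\partial_uf(\cdot,0)\in L^r\cap L^\infty$ for some $r<\infty$.
\end{enumerate}
\end{Hyp}

Both hypotheses are in force throughout. We call $f$ \emph{smooth} if
$\partial_u^jf$ exists and is bounded on $\Omega\times[-R,R]$ for all $j\geq1$
and $R>0$. We call $f$ \emph{analytic} if these bounds have the form
$C_R^jj!$.

The Nemitski operator $\hat f\colon H^1_0\to L^2$ has a locally Lipschitz
derivative. Each $D\hat f(u)$ is compact, being the multiplication by a
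function in $(L^r\cap L^\infty)+L^3$. Equation (\ref{eq}) generates a $C^1$
local semiflow $\Pi$ in $Z_0$, and we write $S=\Pi(1)$. The linear semigroup
$\mathbf T(t)$ corresponding to $f=0$ decays exponentially, and
$D\Pi(t)(U)-\mathbf T(t)$ is compact by Duhamel's formula. The energy
$$\E(u,v)=\tfrac12\|v\|_{L^2}^2+\tfrac12\|u\|_{H^1_0}^2
-\int_\Omega\int_0^{u(x)}f(x,s)\,ds\,dx$$
satisfies $d\E/dt=-\alpha\|u_t\|_{L^2}^2$ along solutions.

From now on $\I\subset Z_0$ is a nonempty compact invariant set, that is, a
compact union of full solutions. Its fractal dimension is
$\limsup_{\delta\to0}\log n(\delta)/\log(1/\delta)$, where $n(\delta)$ is the
least number of $\delta$-balls of $Z_0$ that cover $\I$. It majorizes the
Hausdorff dimension $\dim_H\I$. We denote by $\Eq$ the set of equilibria in
$\I$ and identify $(e,0)$ with $e$.

For $e\in\Eq$ the operator $\mathbf L_e=\A-\partial_uf(\cdot,e)$ has no
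essential spectrum below $\lambda_1$. Let $\mu_j(e)$ be its eigenvalues below
$\lambda_1$, with multiplicity, and set
$$m(e)=\#\{j\mid\mu_j(e)\leq0\},\qquad m(\I)=\max_{e\in\Eq}m(e).$$
The maximum exists since $m(e)$ is upper semicontinuous. We call $e$
\emph{hyperbolic} if $\ker\mathbf L_e=0$. Put
$$z(\mu)=-\alpha/2+\sqrt{(\alpha^2/4-\mu)_+}.$$
Let $0<\nu<\alpha/2$ and $\nu(\alpha-\nu)<\lambda_1$. The spectral theorem
splits $D\Pi(t)(e)$, in $Z_0$ and in $Z_1$, as follows. To each of the finitely
many $\mu_j\leq\nu(\alpha-\nu)$ there corresponds an invariant plane with
exponents $z(\mu_j)\geq-\nu$ and $-\alpha-z(\mu_j)<-\nu$. On the complementary
subspace the norm is $o(e^{-\nu t})$. Likewise
$\|\mathbf T(t)\|=o(e^{-\nu t})$.

For regular domains, the boundedness of $\I$ in $Z_1$ was proved in \cite{P1}.
We need a little more.

\begin{Lemma}\label{reg}
$\I$ is compact in $Z_1$, and the solutions in $\I$ are $C^1$ into $Z_0$. If
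$f$ is smooth, $S$ is a $C^\infty$ map from a $Z_1$-neighbourhood of $\I$ into
$Z_1$.
\end{Lemma}

\begin{proof}
A solution $U=(u,v)$ in $\I$ satisfies
\begin{equation}\label{duh}
U(t)=\int_0^\infty\mathbf T(s)\big(0,\hat f(u(t-s))\big)\,ds.
\end{equation}
As $(u,v)$ ranges over the closed convex hull of $\I$, the operators
$D\hat f(u)$ form a norm compact family of compact operators. So
$\|D\hat f(u)w\|_{L^2}\leq\eps\|w\|_{H^1_0}+C_\eps\|w\|_{L^2}$ uniformly. Since
$u_t$ is bounded in $L^2$, the number $d_h=\sup_t\|U(t+h)-U(t)\|_{Z_0}$
satisfies $d_h\leq C\eps d_h+C'_\eps|h|$. Thus $U$ is Lipschitz, and $v$ is
bounded and weakly continuous in $H^1_0$, with bounds uniform on $\I$.

It follows that $D\hat f(u)v$ is continuous in $t$ and stays in a fixed compact
subset of $L^2$. Differentiating (\ref{duh}), we see that $U'$ is continuous
and stays in a fixed compact subset of $Z_0$. As
$\A u=\hat f(u)-v_t-\alpha v$, the set $\I$ is compact in $Z_1$.

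Let $\mathcal Y=C([0,1],D(\A))\cap C^1([0,1],H^1_0)$. The solution operator of
the inhomogeneous linear equation is bounded from $Z_1\times C^1([0,1],L^2)$ to
$\mathcal Y$. If $f$ is smooth, then $\hat f\colon\mathcal Y\to C^1([0,1],L^2)$
is $C^\infty$, because $\partial_t\hat f(u)=\partial_uf(\cdot,u)u_t$ and
$D(\A)\subset L^\infty$. The linearized integral equation is of Volterra type,
hence uniquely solvable in $\mathcal Y$. The implicit function theorem gives
the last assertion.
\end{proof}

In particular $Z_{-1}$, $Z_0$ and $Z_1$ induce the same topology on $\I$. By an
\emph{orbit} we mean a finite or infinite sequence with $U_{n+1}=SU_n$.

\begin{Lemma}\label{outside}
For every neighbourhood $\mathcal O$ of $\Eq$ there is $n_0$ such that every
orbit in $\I$ has at most $n_0$ terms outside $\mathcal O$.
\end{Lemma}

\begin{proof}
$\E$ is bounded on $\I$. For open $\mathcal O$, the function $\E-\E\circ S$ is
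continuous and positive on the compact set $\I\setminus\mathcal O$.
\end{proof}

The next lemma is the usual squeezing property near an equilibrium. It will
matter that $\theta$ does not depend on $k$.

\begin{Lemma}\label{local}
For $e\in\Eq$ there are $\theta\in(0,1)$ and a projection $P_e$ of rank $m(e)$
with the following properties.
\begin{enumerate}
\item There are $C,\eta>0$ such that any two orbits $U_0,\dots,U_n$ and
$U'_0,\dots,U'_n$ in the $Z_0$-ball $B(e,\eta)$ satisfy
$$\|U_n-U'_n\|\leq C\big(\|P_e(U_n-U'_n)\|+\theta^n\|U_0-U'_0\|\big).$$
\item If $f$ is smooth, then for every $k$ there are $C_k,\eta_k>0$ and a $C^k$
map $\phi\colon(0,1)^{m(e)}\to Z_1$ with bounded derivatives, such that
$\operatorname{dist}_{Z_1}(U_n,\operatorname{im}\phi)\leq C_k\theta^n$ for
every orbit $U_0,\dots,U_n$ in the $Z_1$-ball $B(e,\eta_k)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $P=P_e$ be the spectral projection of $DS(e)$ for the spectrum of modulus
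at least $1$, and let $Q=1-P$. Choose $\theta<1$ and an equivalent norm with
$|w|=\max(|Pw|,|Qw|)$, such that $DS(e)$ has norm less than $\theta$ on
$\ker P$ and its inverse has norm less than $1/\theta$ on
$\operatorname{im}P$.

Consider a map that differs from $DS(e)$ by a map with small Lipschitz
constant. The difference $w_i$ of two of its orbits satisfies
$|Qw_{i+1}|\leq\theta|w_i|$. If $|Pw_i|\geq|Qw_i|$, it also satisfies
$|Pw_{i+1}|\geq\theta|w_i|$. So the cone $|Pw|\geq|Qw|$ is forward invariant,
and either $|w_n|=|Pw_n|$ or $|w_n|\leq\theta^n|w_0|$. This proves (1).

For (2), cut off the nonlinear part of $S$ outside a small ball, depending on
$k$. By the centre-unstable manifold theorem \cite{CL}, the modified map takes
onto itself the graph of a bounded $C^k$ function
$\operatorname{im}P\to\ker P$. Apply the above alternative to $(U_i)$ and to an
orbit on the graph with the same $P$-component at time $n$.
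\end{proof}

\section{Dimension of invariant sets: $C^2$ nonlinearities}

We begin with a bound that needs no further hypothesis. The reduction to the
equilibria is the idea used in \cite{IKZ} for bounded domains. We carry it out
with covering numbers, in the manner of Ma\~n\'e \cite{M}.

\begin{Lemma}\label{KY}
If $0<\nu\leq\alpha/2$ and $\nu(\alpha-\nu)\leq\lambda_1$, then
$$\dim_F\I\leq h/\nu,\qquad h:=\sup_{e\in\Eq}\sum_j\big(z(\mu_j(e))+\nu\big)_+.$$
\end{Lemma}

\begin{proof}
Since $h$ is monotone in $\nu$, we may assume that both conditions on $\nu$ are
strict. For a linear operator $L$, let $\mathcal N(L,\delta)$ be the least
number of $\delta$-balls covering the image of the unit ball. Then
\begin{gather*}
\mathcal N(LL',\delta\delta')\leq\mathcal N(L,\delta)\,\mathcal N(L',\delta'),\\
\mathcal N(L',\delta+\|L-L'\|)\leq\mathcal N(L,\delta).
\end{gather*}
Fix $\eps>0$. The splitting of Section 2 gives
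$\mathcal N(DS^n(e),e^{-\nu n}/2)\leq C_ee^{hn}$ for large $n$. So each
$e\in\Eq$ has a neighbourhood $\mathcal O_e$ and an integer $n_e\geq1$ with
$$\mathcal N(DS^{n_e}(U),e^{-\nu n_e})\leq e^{(h+\eps)n_e},\qquad U\in\mathcal O_e.$$
Cover $\Eq$ by finitely many $\mathcal O_e$. Choose also $n_*$ with
$\|\mathbf T(n_*)\|<e^{-\nu n_*}/2$. Since $DS^{n_*}(U)-\mathbf T(n_*)$ is
compact and continuous in $U$, the number
$\mathcal N(DS^{n_*}(U),e^{-\nu n_*})$ is bounded on $\I$.

Now follow an orbit, making a step of length $n_e$ from a point of one of the
chosen $\mathcal O_e$, and a step of length $n_*$ from any other point. By
Lemma \ref{outside} the number of steps of the second kind is bounded. Hence
$$\mathcal N(DS^n(U),Ce^{-\nu n})\leq Ce^{(h+\eps)n},\qquad U\in\I,\ n\geq1.$$
Fix a large $n$. The map $S^n$ is uniformly differentiable on $\I$. So for
small $\delta$ it maps the part of $\I$ in a $\delta$-ball centred in $\I$ into
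$Ce^{(h+\eps)n}$ balls of radius $4Ce^{-\nu n}\delta$ centred in $\I$. As
$S^n\I=\I$, iteration gives
$$\dim_F\I\leq\frac{(h+\eps)n+\log C}{\nu n-\log4C}.$$
Let $n\to\infty$ and then $\eps\to0$.
\end{proof}

Recall the Lieb--Thirring and Cwikel--Lieb--Rozenblum inequalities \cite{FLW}.
For $\kappa\geq0$ and $V\geq0$, the negative eigenvalues $E_j$ of $-\Delta-V$
in $\R^3$ satisfy
\begin{equation}\label{LT}
\sum_j|E_j|^\kappa\leq L_\kappa\int V^{\kappa+3/2}dx.
\end{equation}
By the min-max principle the same is true in $\Omega$. Put
$V_e=(\partial_uf(\cdot,e)-\lambda_1/4)_+$. By Hypothesis \ref{h2} this
function is bounded in $L^1\cap L^3$ in terms of $\|e\|_{H^1_0}$. Moreover
\begin{equation}\label{form}
\mathbf L_e-\lambda_1/4\geq-(\lambda_0/2)\Delta-V_e.
\end{equation}

\begin{Theorem}\label{general}
Assume Hypotheses \ref{h1} and \ref{h2}. Then
\begin{multline*}
\dim_F\I\leq4\Big(\frac2{\lambda_0}\Big)^{3/2}
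\max\Big\{\frac1\alpha,\frac\alpha{\lambda_1}\Big\}\\
\times\sup_{e\in\Eq}\min\Big\{L_{1/2}\int_\Omega V_e^2\,dx,\
\frac{2L_1}\alpha\int_\Omega V_e^{5/2}\,dx\Big\}.
\end{multline*}
If $\beta\geq\alpha^2/4$, then also
\begin{equation}\label{clean}
\dim_F\I\leq\frac{2L_{1/2}}\alpha\sup_{e\in\Eq}\int_\Omega(\partial_uf(x,e))_+^2\,dx.
\end{equation}
\end{Theorem}

\begin{proof}
Take $\nu=\min\{\alpha/4,\lambda_1/(4\alpha)\}$ and
$\Lambda=\nu(\alpha-\nu)\leq\lambda_1/4$. With $s=(\Lambda-\mu)_+$ we have
$$(z(\mu)+\nu)_+=\sqrt{(\alpha/2-\nu)^2+s}-(\alpha/2-\nu)\leq\min\{\sqrt s,\,2s/\alpha\}.$$
Combine this with Lemma \ref{KY}, (\ref{form}) and (\ref{LT}). For
(\ref{clean}), take $\nu=\alpha/2$ and $\lambda_1=\alpha^2/4$, and use
$\mathbf L_e-\alpha^2/4\geq-\Delta-(\partial_uf(\cdot,e))_+$.
\end{proof}

\begin{Rem}
For $p\leq r$ we have
$V_e^p\leq(4/\lambda_1)^{r-p}|\partial_uf(\cdot,e)|^r$. So Theorem
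\ref{general} contains the bound of \cite{P}, up to a constant factor.
\end{Rem}

To remove $\alpha$ from the estimate, we must prevent solutions from drifting
indefinitely along $\Eq$.

\begin{Hyp}\label{h3}
Either $\Eq$ is finite or $f$ is analytic.
\end{Hyp}

\begin{Lemma}\label{stays}
Under Hypothesis \ref{h3}, $\E$ takes finitely many values $c_1,\dots,c_J$ on
$\Eq$. Let $\Eq_j=\Eq\cap\{\E=c_j\}$. For every $\eta>0$ there is $n_0$ such
that, for every orbit $(U_n)_{n\in\mathbb Z}$ in $\I$, one can find
$e_j\in\Eq_j$, $1\leq j\leq J$, with the following property.
\begin{itemize}
\item[$(*)$] There are disjoint intervals $I_1,\dots,I_J\subset\mathbb Z$,
possibly empty or unbounded, which cover all but at most $n_0$ integers, such
that $\|U_n-e_j\|_{Z_1}<\eta$ for $n\in I_j$.
\end{itemize}
\end{Lemma}

\begin{proof}
Besides the finiteness, it suffices to prove the following claim: there is
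$\eta'\in(0,\eta/2)$ such that, if a solution in $\I$ is within $\eta'$ of the
same $\Eq_j$ at times $s<t$, then $U([s,t])$ has diameter at most $\eta/2$.
Indeed, let $I_j$ be the smallest interval containing all $n$ with
$\operatorname{dist}(U_n,\Eq_j)<\eta'$. These intervals are disjoint for small
$\eta$, and Lemma \ref{outside} provides $n_0$.

Suppose that $\Eq$ is finite, $\eta$ is small, and $U(s)$ is within $\eta'$ of
$e\in\Eq_j$. If $\|U(t')-e\|=\eta/4$ for some $t'\in[s,t]$, then by compactness
$U$ loses at least a fixed amount of energy on $[t',t'+1]$. This is impossible
for small $\eta'$, because $\E(U(s))$ and $\E(U(t+1))$ are both close to $c_j$.

Suppose that $f$ is analytic. We follow Simon \cite{LS} and Haraux and Jendoubi
\cite{HJ}. Let $M(u)=\A u-\hat f(u)$, let $e\in\Eq$, and let $P$ be the
$L^2$-orthogonal projection onto $\ker\mathbf L_e$. Near $e$, the map
$u\mapsto M(u)+P(u-e)$ is a $C^1$ diffeomorphism from $H^1_0$ to $H^{-1}$ and
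an analytic one from $D(\A)$ to $L^2$. If $\Psi$ is its inverse, then
$\Gamma(\xi)=\E(\Psi(\xi),0)$ is analytic near $0$ in $\ker\mathbf L_e$. For
$\xi=P(u-e)$ we have $u=\Psi(\xi+M(u))$, so
$\|u-\Psi(\xi)\|_{H^1_0}\leq C\|M(u)\|_{H^{-1}}$. Hence
$$|\nabla\Gamma(\xi)|\leq C\|M(u)\|_{H^{-1}},\qquad
|\E(u,0)-\Gamma(\xi)|\leq C\|M(u)\|^2_{H^{-1}}.$$
The \L ojasiewicz inequality
$|\Gamma(\xi)-\Gamma(0)|^\vartheta\leq C|\nabla\Gamma(\xi)|$, valid near $0$
for some $\vartheta\in[1/2,1)$, now gives
\begin{equation}\label{Loj}
|\E(u,0)-\E(e,0)|^\vartheta\leq C\|M(u)\|_{H^{-1}}\quad\text{for $u$ near $e$ in $H^1_0$.}
\end{equation}
So $\E$ is locally constant on the compact set $\Eq$, and takes finitely many
values there.

Put $g=\|v\|_{L^2}+\|M(u)\|_{H^{-1}}$ and
$H=\E+\eps\langle M(u),v\rangle_{H^{-1}}$. Along solutions in $\I$,
$$H'=-\alpha\|v\|^2_{L^2}+\eps\langle DM(u)v,v\rangle_{H^{-1}}
-\eps\langle M(u),M(u)+\alpha v\rangle_{H^{-1}}\leq-cg^2$$
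for small $\eps$, since the middle term is at most $C\eps\|v\|_{L^2}^2$. By
(\ref{Loj}) and compactness,
$g\geq c\operatorname{dist}(H,\{c_1,\dots,c_J\})^\vartheta$ on $\I$ for some
$\vartheta<1$. As $\|U'\|_{Z_{-1}}\leq Cg$, we get
$$\int_s^t\|U'\|_{Z_{-1}}\leq C\int_{H(U(t))}^{H(U(s))}
\operatorname{dist}(y,\{c_1,\dots,c_J\})^{-\vartheta}\,dy.$$
The right side tends to $0$ with $\eta'$. The claim follows, since $Z_{-1}$ and
$Z_1$ induce the same topology on the compact set $\I$.
\end{proof}

\begin{Theorem}\label{sum}
Assume Hypotheses \ref{h1}, \ref{h2} and \ref{h3}. Then
$$\dim_F\I\leq\sum_{j=1}^J\max_{e\in\Eq_j}m(e).$$
\end{Theorem}

\begin{proof}
Cover each $\Eq_j$ by finitely many of the balls of Lemma \ref{local}(1), and
let $\theta<1$ be the largest of their rates. By Lemma \ref{stays} with small
$\eta$, every orbit stays in one such ball during each $I_j$. Given $n$, sort
the orbits by these balls and by the intervals $I_j\cap[-n,0]$. There are at
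most $Cn^{2J}$ classes.

Take two orbits in one class. Let $e_j$ be the centres of the balls and $n_j$
the right endpoints of the nonempty intervals. We use Lemma \ref{local}(1) on
each interval, and the Lipschitz continuity of $S$ for the boundedly many other
steps. This gives
$$\|U_0-U'_0\|\leq C\Big(\theta^n+\sum_j\|P_{e_j}(U_{n_j}-U'_{n_j})\|\Big).$$
The projections range over a bounded subset of a space of dimension at most
$d=\sum_j\max_{\Eq_j}m$. So $\I$ is covered by $Cn^{2J}\theta^{-nd}$ balls of
radius $C\theta^n$.
\end{proof}

\section{Dimension of invariant sets: smooth nonlinearities}

In this section $f$ is smooth, $m\geq1$, and distances are taken in $Z_1$.
Given $k$, a \emph{cell} is a $C^k$ map from $(0,1)^m$ into a Hilbert space
whose derivatives of orders $1,\dots,k$ have norm at most $1$. We use the
algebraic lemma of Yomdin and Gromov \cite{G,Bu}: \emph{a semialgebraic subset
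of $[-R,R]^d$ of dimension at most $m$ is the union of the images of at most
$C$ cells, where $C$ depends only on $k,m,d,R$ and on the number and degrees of
the defining polynomials.}

The next two lemmas are Yomdin's argument \cite{Y,G}. We give the proofs
because we need them in infinite dimension.

\begin{Lemma}\label{cells}
Let $\phi\colon(0,1)^m\to Z_1$ be $C^k$, with $\|D^k\phi\|\leq M$ and $M\geq1$.
The part of $\operatorname{im}\phi$ in the closed unit ball is covered by the
images of $C(m,k)M^{m/k}$ cells.
\end{Lemma}

\begin{proof}
Covering the cube by subcubes of side $M^{-1/k}$ and rescaling, we reduce to
$M=1$. Let $p$ be the Taylor polynomial of $\phi$ of degree $k-1$ at the
centre, so that $\|\phi-p\|_{C^k}\leq C_0(m,k)$. It takes values in the span of
its coefficients, a Euclidean space whose dimension is bounded in terms of $m$
and $k$. The algebraic lemma parametrizes the set
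$$\{(t,p(t))\mid t\in(0,1)^m,\ \|p(t)\|\leq1+C_0\}$$
by $C(m,k)$ cells $(\psi,p\circ\psi)$. The maps
$\phi\circ\psi=p\circ\psi+(\phi-p)\circ\psi$ cover the required set, and their
derivatives are bounded by $C(m,k)$. One more subdivision turns them into
cells.
\end{proof}

Fix $L\geq2$ such that $\|DS\|\leq L$ on a uniform neighbourhood of $\I$.

\begin{Lemma}\label{yomdin}
Let $\phi\colon(0,1)^m\to Z_1$ be $C^k$ with bounded derivatives. For every
small $\rho>0$ there is $C$ such that, for every orbit $U_0,\dots,U_n$ in $\I$
and every $\delta\in(0,1)$, the set
$$\Sigma_n=\{S^nY\mid Y\in\operatorname{im}\phi,\ \|S^iY-U_i\|\leq\rho\text{ for }0\leq i\leq n\}$$
is covered by $CL^{2mn/k}\delta^{-m}$ balls of radius $\delta$.
\end{Lemma}

\begin{proof}
Let $p$ be an integer. For $U\in\I$ consider
$F_U(w)=\rho^{-1}(S^p(U+\rho w)-S^pU)$ on the ball $\|w\|\leq1+\sqrt m$. By
Lemma \ref{reg}, if $\rho$ is small in terms of $p$ and $k$, the derivatives of
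$F_U$ of orders $1,\dots,k$ are bounded by $L^p$. So
$\|D^k(F_U\circ\psi)\|\leq C(k)L^p$ for every cell $\psi$ whose image meets the
unit ball.

By Lemma \ref{cells}, the number of cells needed to cover
$\rho^{-1}(\Sigma_i-U_i)$ is bounded for $i=0$, and grows at most by the factor
$C(m,k)L^{pm/k}$ from $i$ to $i+p$. Choose $p$ so large that this factor is at
most $L^{2pm/k}$. Each cell is covered by $C\delta^{-m}$ balls of radius
$\delta$. The remaining steps, fewer than $p$, only change the constant.
\end{proof}

We can now prove our main result.

\begin{Theorem}\label{main}
Assume Hypotheses \ref{h1} and \ref{h2}. Suppose that $f$ is analytic, or that
$f$ is smooth and $\I$ contains finitely many equilibria. Then, for every
$\alpha>0$,
$$\dim_H\I\leq\dim_F\I\leq m(\I)\leq
L_0\Big(\frac2{\lambda_0}\Big)^{3/2}\sup_{e\in\Eq}\int_\Omega V_e^{3/2}\,dx.$$
\end{Theorem}

\begin{proof}
The last inequality follows from (\ref{form}) and (\ref{LT}). Let $m=m(\I)$; by
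Theorem \ref{sum} we may assume $m\geq1$. It is enough to bound the dimension
in $Z_1$.

For $\mathbf e=(e_1,\dots,e_J)\in\Eq_1\times\dots\times\Eq_J$, let
$\I(\mathbf e,\eta,n_0)$ be the set of the points $U_0$ of all full orbits in
$\I$ that satisfy $(*)$. Fix $\eps>0$. We claim that for each $\mathbf e$ there
is $\eta(\mathbf e)>0$ such that
\begin{equation}\label{claim}
\dim_F\I(\mathbf e,\eta(\mathbf e),n_0)\leq m+\eps\qquad\text{for all }n_0.
\end{equation}
This implies the theorem. Indeed, finitely many of the sets
$\prod_jB(e_j,\eta(\mathbf e)/2)$ cover $\prod_j\Eq_j$. By Lemma \ref{stays},
applied with the least of these radii, $\I$ is a finite union of sets as in
(\ref{claim}).

Fix $\mathbf e$, and let $\theta<1$ be the largest of the rates of
$e_1,\dots,e_J$ in Lemma \ref{local}. Let $k$ be an integer, to be chosen last.
Take maps $\phi_1,\dots,\phi_J$ and common constants $C_k$, $\eta_k$ from Lemma
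\ref{local}(2). We regard each $\phi_j$ as defined on $(0,1)^m$, and we fix a
$\rho$ for which Lemma \ref{yomdin} applies to all of them. Let $\delta$ be
small and put $\ell=\log(1/\delta)$.

Let $U_0\in\I(\mathbf e,\eta_k,n_0)$. List the nonempty intervals
$I_j\cap(-\infty,0]$ from right to left as $[-b_i,-a_i]$. Then $a_1\leq n_0$,
$a_{i+1}\leq b_i+n_0+1$, and the last $b_i$ is infinite. Take the first $i$
such that
$$C_k\theta^{b_i-a_i}<\delta L^{-a_i},$$
and put $n=a_i$. Every earlier index $i'$ satisfies
$$b_{i'}\leq a_{i'}+\frac{\ell+a_{i'}\log L+\log C_k}{\log(1/\theta)}.$$
There are fewer than $J$ such indices. So, once $\ell\geq n_0+1+|\log C_k|$, we
have $n\leq M\ell$, where $M$ depends on $J$, $L$ and $\theta$ but \emph{not on
$k$}. By Lemma \ref{local}(2) there are $j$ and $Y\in\operatorname{im}\phi_j$
with $\|Y-U_{-n}\|<\delta L^{-n}$. Hence
$$\|S^lY-U_{l-n}\|\leq\delta\leq\rho/2,\qquad0\leq l\leq n.$$

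Next, there is a family of at most $C(n+1)^{2J}$ orbits of length $n$ in $\I$
such that every orbit of this length in $\I$ stays within $\rho/2$ of one of
them. To see this, apply Lemma \ref{stays} with $\eta=\rho/8$. Sort the orbits
by their intervals, and by the nearest points, in a fixed finite $\rho/8$-net
of $\I$, to their $J$ equilibria and to their boundedly many exceptional terms.
Then pick one orbit in each class.

Thus $U_0$ is within $\delta$ of one of at most $C\ell^{2J+1}$ sets $\Sigma_n$
as in Lemma \ref{yomdin}, each with $n\leq M\ell$. So
$\I(\mathbf e,\eta_k,n_0)$ is covered by
$C\ell^{2J+1}L^{2mM\ell/k}\delta^{-m}$ balls of radius $2\delta$. Its dimension
is therefore at most $m+2mM(\log L)/k$. Taking $k$ large and
$\eta(\mathbf e)=\eta_k$, we obtain (\ref{claim}).
\end{proof}

\section{Finite smoothness: sharpness of the estimates}

Fix $k\geq2$. In this section $\Omega=\R^3$, $r=|x|$, and
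$$a:=\alpha/2\leq1/(8k),\qquad\beta=a^2,\qquad\lambda:=1-a,$$
so that (\ref{eq}) reads $(\partial_t+a)^2u-\Delta u=f(x,u)$.

We build a chain of saddles. Each passage from one saddle to the next sends out
a wave, which triggers a faint echo of high frequency far from the origin. The
echo returns during the next passage and decides the length of the following
stay. These lengths are recorded in the outgoing radiation, which fades only at
the rate $a$.

We use the hyperboloidal coordinates of Bizo\'n and Mach \cite{BM} (see also
\cite{DG}), together with flat coordinates on the cone $0\leq R<T$:
$$\sigma=t-\log\cosh r,\quad\rho=\tanh r,\qquad T=e^{-\sigma},\quad R=\rho T.$$
Note that $T$ decreases as time increases. With
$\Box=\partial_T^2-\partial_R^2$ one has
$\partial_t^2-\partial_r^2=(T^2-R^2)\Box$. So the substitution
\begin{equation}\label{subst}
u=\frac{w(\sigma,\rho)}{r\cosh^ar},\qquad
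f(x,u)=\frac{g(\rho,\,ur\cosh^ar)}{r\cosh^{2+a}r}
\end{equation}
turns the radial equation into the autonomous equation
\begin{equation}\label{hyp}
\PP w:=T^{2+a}\Box(T^{-a}w)=g(\rho,w),\qquad w|_{\rho=0}=0.
\end{equation}
We call $v=T^{-a}w$, extended oddly in $R$, the \emph{flat form} of $w$. Let
$X$ be the space of Cauchy data $(w,w_\sigma)$ with $w|_{\rho=0}=0$ and finite
norm
$$\|w(\sigma)\|=\operatorname*{ess\,sup}_{0<\rho<1}\,(1-\rho)^{1/2}(|w_\rho|+|w_\sigma|).$$
Here and below $w(\sigma)$ stands for the Cauchy data. Note that
$|w|\leq2\rho\|w(\sigma)\|$.

Our $g$ will vanish at $w=0$, and
$(1-\rho)^{1/2}(|\partial_wg|+\rho|\partial_w^2g|)$ will be bounded. The weight
$T-R$ does not increase along characteristics. Integrating $v_T\pm v_R$ along
them, we see that (\ref{hyp}) is well posed forward in time in $X$. Its time
maps are Lipschitz, and differentiable with a quadratic remainder. We put
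$\sigma_-=-\log6$ and $\sigma_+=\log2$, corresponding to $T=6$ and $T=1/2$.

\subsection*{The linear equation at the saddles}
The flat form of $\PP w=6w$ is $\Box v=6v/T^2$. It has the solutions
$$V[F](T,R)=\Big[F''(s)-\frac3TF'(s)+\frac3{T^2}F(s)\Big]^{s=T-R}_{s=T+R}.$$
One checks that $V[1]=V[s^2]=V[s^4]=0$ and $V[s]=-6R/T^2$. The solution
$\psi=R-R^3/T^2$ vanishes on $R=T$. Hence, for every solution $v$, the pairing
$[\psi,v]=\int_0^T(\psi v_T-\psi_Tv)\,dR$ is independent of $T$.

\begin{Lemma}\label{saddle}
There is a bounded linear functional $b$ on $X$ such that the solution of
$\PP w=6w$ with $w(\sigma_+)=d$ satisfies
$$\|w(\sigma)-b(d)\rho e^{\lambda\sigma}/\lambda\|\leq Ce^{-\sigma/2}\|d\|,\qquad\sigma\geq\sigma_+.$$
If $v$ is the flat form of $w$, then $b(d)=-\frac32\lambda[\psi,v]$. If
$v=V[F]$, then $b(d)=-6\lambda F'(0)$.
\end{Lemma}

\begin{proof}
Let $\mathcal F$ be the Banach space of functions $F$ on $(0,1)$ with
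$(s(1-s))^{1/2}F'''\in L^\infty$. It embeds compactly in $C^2[0,1]$. Map
$F\in\mathcal F$ to the Cauchy data of $T^aV[F]$ at $T=1/2$. By d'Alembert's
formula, the terms with $F''$ alone give a map onto $X$ whose kernel consists
of the quadratic polynomials. The other terms are compact. So our map has
Fredholm index $3$.

If $F$ is in its kernel, then $V[F]=0$ for $T\leq1/2$. Dividing by $R$ and
letting $R\to0$, we get $s^2F'''-3sF''+3F'=0$ on $(0,1/2)$. After subtracting a
combination of $1,s^2,s^4$, we thus have $F=0$ on $(0,1/2)$. The condition at
$T=1/2$ then gives $F''-6F'+12F=0$ on $(1/2,1)$, so $F=0$. Hence the kernel has
dimension $3$, and the map is onto.

So $v=V[F]$ with $\|F\|_{\mathcal F}\leq C\|d\|$. Subtract from $F$ its Taylor
polynomial of degree $2$ at $0$. The remainder $F_1$ satisfies
$|F_1^{(j)}(s)|\leq C\|d\|s^{5/2-j}$ for $j\leq3$ and $s\leq1/2$. Therefore
$\|T^aV[F_1]\|\leq CT^{1/2}\|d\|$, while the Taylor polynomial contributes
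$-6F'(0)\rho e^{\lambda\sigma}$. Finally $[\psi,R/T^2]=-2/3$, and
$[\psi,V[F_1]]\to0$ as $T\to0$.
\end{proof}

\subsection*{The nonlinearity}
Choose positive functions $Y_0,Y_1$ on $(0,\infty)$, independent of $a$, with
$$Y_0=Y_1=T^3\quad(T\leq3),\qquad Y_0=T^{-4},\ \ Y_1=T^{-2}\quad(T\geq5).$$
We take $Y_0$ smooth. We take $Y_1$ of class $C^{k+1}$, smooth on $(0,4]$ and
on $[4,\infty)$, with a jump of $Y_1^{(k+2)}$ at $T=4$. Put $Q_i=Y_i''/Y_i$.
Define increasing functions of $\sigma$ by
$$y_i'=T^{1+a}Y_i(T)\quad(i=0,1),\qquad y_0(+\infty)=0=y_1(-\infty).$$
Put $h=y_1(+\infty)$, and $y_i=y_1+(i-1)h$ for $i\geq2$. Then
$y_1=e^{\lambda\sigma}/\lambda$ for $T\geq5$, and $y_i=ih-T^{4+a}/(4+a)$ for
$T\leq3$ and all $i\geq0$.

For a function $y(\sigma)$ one has
$\PP(\rho y)=\rho(\partial_\sigma+1+a)(\partial_\sigma+2+a)y$. Accordingly we
define $G$ by
$$G(y_i(\sigma))=(\partial_\sigma+1+a)(\partial_\sigma+2+a)y_i(\sigma),\qquad i\geq0.$$
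Differentiation gives $G'(y_0)=T^2Q_0$ and $G'(y_i)=T^2Q_1$ for $i\geq1$. So
$G$ is affine with slope $6$ across each point $ih$, and $G(0)=0$. Near
$y_0(-\infty)$ it has slope $20$, and we continue it affinely to the left. Then
$G\in C^k(\R)$, and $G',\dots,G^{(k)}$ are bounded uniformly in $a$.

We now add the echoes. Take $\chi\in C_c^\infty((0,\infty))$ with $\chi=1$ on
$[8,16]$, and put $F_N(s)=\chi(s)\cos Ns$. Take a smooth function $\zeta(T)$
equal to $1$ for $T\leq1$ and to $0$ for $T\geq2$. Let $N_1<N_2<\dots$ be
integers, where $N_1$ is large and each $N_n$ is sufficiently large in terms of
the preceding ones. Set
\begin{gather*}
q=8k+64,\qquad\eps_n=N_n^{-q},\\
z_n=\eps_n^{3/4}\zeta(T)\,T^aV[F_{N_n}](T/\eps_n,R/\eps_n),\qquad
W_i=\rho y_i+\sum_nz_n.
\end{gather*}
The function $z_n$ vanishes unless $c\eps_n\leq T\leq2$ and $T-R\leq C\eps_n$,
and
\begin{equation}\label{zn}
\|z_n(\sigma)\|\leq C\eps_n^{1/4}N_n^3T^{1/2+a}.
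\end{equation}
For $1/2\leq T\leq3$ it is supported where $1-\rho\asymp\eps_n$, and these
ranges of $\rho$ are disjoint for different $n$. For such $T$ and $j\leq k$,
$$|\partial_\sigma^jz_n|\leq C\eps_n^{3/4}N_n^{2+j},\qquad
|\partial_\sigma^j(\PP-6)z_n|\leq C\eps_n^{-1/4}N_n^{3+j}.$$
Moreover $(\PP-6)z_n=0$ unless $1\leq T\leq2$.

Thus, for $\rho\geq1/2$ and $1/2\leq T\leq3$, the map
$\sigma\mapsto W_i(\sigma,\rho)$ is increasing, and its inverse is bounded in
$C^k$. We may therefore define $g_n$ by
$$g_n(\rho,W_i(\sigma,\rho))=(\PP-6)z_n(\sigma,\rho),\qquad1\leq T\leq2,\ i\geq0,$$
and $g_n=0$ elsewhere. It is smooth, it is supported where
$1-\rho\asymp\eps_n$, and
\begin{equation}\label{gn}
(1-\rho)^{1/2}|\partial_w^jg_n|\leq C\eps_n^{1/4}N_n^{3+j}\leq1,\qquad j\leq k.
\end{equation}
We put $g(\rho,w)=\rho G(w/\rho)+\sum_ng_n(\rho,w)$.

By (\ref{zn}), $\sum_n|z_n|/\rho$ is uniformly small. Hence
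$\rho G(W_i/\rho)=\rho G(y_i)+6\sum_nz_n$, and $W_i$ meets the supports of the
$g_n$ only for $1\leq T\leq2$. So \emph{each $W_i$ solves (\ref{hyp}) exactly}.
Also $g$ is affine in $w$, with slope $6$, in the zones
\begin{equation}\label{zone}
y_i|_{T=3/4}\leq w/\rho\leq y_{i+1}|_{T=5},\qquad i\geq0.
\end{equation}
For the function $f$ in (\ref{subst}) we have
$\partial_u^jf=\cosh^{-2}r\,(r\cosh^ar)^{j-1}\partial_w^jg$. By (\ref{gn}) and
$a\leq1/(8k)$, it follows that
\begin{equation}\label{fb}
\begin{gathered}
f(x,0)=0,\qquad\partial_uf(x,0)=6\cosh^{-2}|x|,\\
|\partial_u^jf(x,u)|\leq C_ke^{-|x|/2}\quad(1\leq j\leq k),
\end{gathered}
\end{equation}
with $C_k$ independent of $a$.

\subsection*{The effect of an echo}
Let $\Phi$ be the time map of (\ref{hyp}) from $\sigma_-$ to $\sigma_+$, and
put $\ell_i=b\circ D\Phi(W_i(\sigma_-))$. Note that $\ell_i=\ell_1$ for
$i\geq1$. The function $\xi=e^{\lambda\sigma}(\rho^3-3\rho/7)$ solves
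$\PP\xi=20\xi$.

\begin{Lemma}\label{echo}
We have $\ell_0(\xi(\sigma_-))\neq0$. Moreover, there is $c_*\neq0$ such that
for $N=N_n$, $\eps=\eps_n$, $\theta\in[1,2]$ and $\tau=-\log(\theta\eps)$,
$$\ell_1(z_n(\tau+\sigma_-))=c_*\theta^{a-k-3}\eps^{3/4+a}N^{-k-1}
\big(\cos(8\theta N-\tfrac{k+1}2\pi)+\varrho\big)$$
with $|\varrho|\leq1/2$.
\end{Lemma}

\begin{proof}
By (\ref{gn}), dropping all $g_{n'}$ with $n'\geq n$ from the linearized
equation changes $\ell_i$ by $O(\eps_n^{1/4}N_n^4)$ in norm. If all of them are
dropped, the flat form of the linearized equation is $\Box v=Q_i(T)v$.

For $i=0$, this equation continues $\xi$ as $v=R^3Y_0+R\tilde Y$, where
$\tilde Y''=Q_0\tilde Y+6Y_0$ and $\tilde Y=-\frac37T^{-2}$ for $T\geq5$. The
function $Y_0\tilde Y'-Y_0'\tilde Y$ vanishes at infinity and has derivative
$6Y_0^2>0$. Its limit at $T=0$ is therefore nonzero. So $\tilde Y\sim cT^{-2}$
as $T\to0$, with $c\neq0$, which means that $b\neq0$. As $N_1$ is large, the
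first assertion follows.

The flat form of $z_n(\tau+\cdot)$ is $\theta^{a-2}\eps^{3/4+a}V[F]$, with
$F(s)=F_N(\theta s)$. The data of $V[F]$ have norm $O(N^3)$, and
$\eps^{1/4}N^7=o(N^{-k-1})$. So we may drop the $g_{n'}$ with $n'\geq n$. Write
$F=\int\hat F(\omega)e^{i\omega s}d\omega$. The function $\hat F$ is the sum of
two Schwartz bumps of unit size centred at $\pm\theta N$. At the cost of an
error $O(N^{-\infty})$, we restrict all frequency integrals to
$|\omega|\geq N/2$.

We have $V[e^{i\omega s}]=2i\omega^2h_\omega(T)\sin\omega R$, where
$$h_\omega(T)=e^{i\omega T}\big(1+3i(\omega T)^{-1}-3(\omega T)^{-2}\big).$$
Let $j_\omega$ and $\tilde j_\omega$ be the solutions of
$j''+\omega^2j=Q_1j$ that equal $h_\omega$ for $T\geq5$ and for $T\leq3$
respectively. Write
$j_\omega=A(\omega)\tilde j_\omega+B(\omega)\tilde j_{-\omega}$. For
$2\leq T\leq3$ the linearized solution is then $V[\tilde F]$, with
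$$\tilde F(s)=\int\hat F(\omega)\big(Ae^{i\omega s}-Be^{-i\omega s}\big)d\omega,
\qquad\tilde F'(0)=\int i\omega(A+B)\hat F\,d\omega.$$

Since $Q_1$ is smooth on each side of $4$, the functions
$e^{-4i\omega}j_\omega(4)$ and $e^{-4i\omega}\tilde j_\omega(4)$ have complete
Liouville--Green expansions in powers of $1/\omega$, starting with $1$. The
logarithmic derivatives of $j_\omega$ and $\tilde j_\omega$ have the expansions
$i\omega+\sum_{l\geq1}r_l(i\omega)^{-l}$, where
$$2r_1=Q_1,\qquad2r_{l+1}=-r_l'-\sum_{0<l'<l}r_{l'}r_{l-l'},$$
evaluated on the respective sides of $4$. The coefficients $r_1,\dots,r_k$ are
continuous at $4$, while $r_{k+1}$ jumps. Taking Wronskians at $T=4$, we find
that $A$ has a complete expansion in powers of $1/\omega$, and that
$$B(\omega)=c\,e^{8i\omega}(i\omega)^{-k-2}+O(|\omega|^{-k-3}),\qquad c\in\R\setminus\{0\}.$$
Expand the powers of $\omega$ about $\pm\theta N$. All derivatives of $\chi$
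vanish at $0$, so $A$ contributes $O(N^{-\infty})$ to $\tilde F'(0)$. Since
$\chi(8\theta)=1$, the term $B$ gives
$$\tilde F'(0)=c(\theta N)^{-k-1}\cos(8\theta N-\tfrac{k+1}2\pi)+O(N^{-k-2}).$$

It remains to account for the $g_{n'}$ with $n'<n$. They add to $6/T^2$ a
smooth potential with compact support in $\{1\leq T\leq2,\ 0<R<T\}$. Let
$\tilde\psi$ be the solution of the equation so perturbed that equals $\psi$
for $T\leq1$. Then $\tilde\psi-\psi$ is smooth and odd in $R$, and it vanishes
near $R=T$ by finite speed of propagation. So the pairing with $\tilde\psi$ is
conserved. Evaluating it at $T=3$, we see that the final value of $b$ is
$$-6\lambda\tilde F'(0)-\tfrac32\lambda\,[\tilde\psi-\psi,V[\tilde F]]\big|_{T=3}.$$
The last term tests frequencies $|\omega|\geq N/2$ against fixed test
functions. It is $O(N^{-\infty})$, with constants depending on
$N_1,\dots,N_{n-1}$, and so it is negligible when $N_n$ is large enough.
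\end{proof}

\begin{Theorem}\label{example}
Let $k\geq2$ and let $\alpha>0$ be small in terms of $k$. For $\Omega=\R^3$ and
$\beta=\alpha^2/4$ there is a nonlinearity $f$, of class $C^k$ in $u$ and
satisfying (\ref{fb}), with the following property. For every $K\geq1$,
equation (\ref{eq}) has a compact invariant set $\I_K$ with exactly $K+2$
equilibria, all hyperbolic, such that $m(\I_K)$ is bounded by an absolute
constant and
$$\dim_F\I_K\geq\frac K{1+(4k+32)\alpha K}.$$
\end{Theorem}

\begin{proof}
Let $n$ be large in terms of $K$. Write $N=N_n$, $\eps=\eps_n$ and
$D=\eps^{3/4+a}N^4$. By our choice of $q$ and $a$,
\begin{equation}\label{sizes}
\eps^\lambda+D\eps^{1/2}+D^2=o(DN^{-k-5}).
\end{equation}
Note that $DN^{-k-5}$ is the order of the amplitude in Lemma \ref{echo}.

\emph{Step 1: construction of $N^K$ solutions.}
For small $p\in\R$, let $w_p$ be the solution of (\ref{hyp}) that equals
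$W_0+p\xi$ for $\sigma\leq\sigma_-$. Call a compact interval of parameters
\emph{$i$-ready} if it carries continuous functions
$0=\sigma_0<\dots<\sigma_i$ of $p$ such that
$$d_i(p):=w_p(\sigma_i+\sigma_+)-W_i(\sigma_+)$$
satisfies $\|d_i\|\leq D$, and $b(d_i)$ maps the interval onto
$[\eps^\lambda,(2\eps)^\lambda]$. The function $b(d_i(p))$ is continuous, by
the pairing formula of Lemma \ref{saddle}. By the first part of Lemma
\ref{echo} there is a $0$-ready interval, on which $|p|\leq C\eps^\lambda$.

On an $i$-ready interval, define $\tau$ and $\theta\in[1,2]$ by
$b(d_i)=e^{-\lambda\tau}=(\theta\eps)^\lambda$, and put
$\sigma_{i+1}=\sigma_i+\tau$. Lemma \ref{saddle} gives, in $X$,
\begin{equation}\label{stay}
w_p(\sigma_i+\sigma)=W_i(\sigma)+\rho y_1(\sigma-\tau)+O(De^{-\sigma/2}),
\quad\sigma_+\leq\sigma\leq\tau+\sigma_-,
\end{equation}
because the right side stays in the zone (\ref{zone}). At
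$\sigma=\tau+\sigma_-$ the $z_{n'}$ with $n'<n$ vanish. Those with $n'>n$ add
up to $O(\eps^2)$ by (\ref{zn}). Therefore
$$w_p(\sigma_{i+1}+\sigma_-)=W_{i+1}(\sigma_-)+z_n(\tau+\sigma_-)+O(D\eps^{1/2}),$$
where $\|z_n(\tau+\sigma_-)\|\leq CD/N$. Applying $\Phi$, we obtain
$\|d_{i+1}\|\leq D$ and
$$b(d_{i+1})=\ell_1(z_n(\tau+\sigma_-))+O(D\eps^{1/2}+D^2).$$

By Lemma \ref{echo} and (\ref{sizes}), $b(d_{i+1})$ is alternately negative and
larger than $(2\eps)^\lambda$ when $\theta$ is at the successive extrema of the
cosine. Choose $N$ subintervals of $[1,2]$, each bounded by two successive
extrema, at mutual distance at least $\pi/(8N)$. For each of them, the
intermediate value theorem gives an $(i+1)$-ready interval of parameters on
which $\theta$ stays in that subinterval.

At the last step, $i+1=K$, we choose instead a parameter with $b(d_K)=0$. Then
(\ref{stay}) holds for $i=K$ with $\tau=\infty$. We have found $N^K$ solutions
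bounded in $X$ for $\sigma\in\R$. By construction they satisfy
\begin{equation}\label{shape}
\sup_\sigma\Big\|w(\sigma)-W_0(\sigma)-\sum_{i=1}^KW_1(\sigma-\sigma_i)\Big\|\to0
\quad\text{as }n\to\infty.
\end{equation}

\emph{Step 2: the invariant set.}
By (\ref{subst}), each $w$ gives a distributional solution $u$ of (\ref{eq}) on
$\R\times\R^3$, with $|u|\leq Ce^{-a|x|}$ uniformly in $n$. The homogeneous
linear equation has no nonzero solution bounded in $L^2$ for $t\in\R$, as the
Fourier transform shows. So $U=(u,u_t)$ is given by (\ref{duh}), and it is a
full solution, uniformly bounded in $Z_0$. The functions $u(t)$ are bounded in
$H^1$ and dominated by $Ce^{-a|x|}$, so they lie in a compact subset of $L^2$.
By (\ref{fb}) the same holds for $\hat f(u(t))$. By (\ref{duh}), the closure
$\I_K$ of the union of all these solutions, over all large $n$, is compact in
$Z_0$. It is invariant.

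By (\ref{shape}), the points added in the closure correspond to translates of
$W_0,\dots,W_K$ and to the $K+2$ stationary solutions $\rho y_0(-\infty)$ and
$ih\rho$, $0\leq i\leq K$. At these equilibria
$\mathbf L_e=-\Delta+a^2-\kappa\cosh^{-2}r$, with $\kappa=20$ or $\kappa=6$.
The two operators $-\Delta-\kappa\cosh^{-2}r$ have finitely many negative
eigenvalues. So $m(\I_K)$ is bounded by an absolute constant, and the
equilibria are hyperbolic for small $a$.

\emph{Step 3: separation.}
Here constants may depend on $a$ and $K$. Let $w\neq w'$ be two of the $N^K$
solutions. At some step their values of $\theta$ differ by at least
$\pi/(8N)$. So, after exchanging them if necessary, there is $i\geq1$ with
$c/N\leq\sigma_i'-\sigma_i\leq K\log2$. At $\sigma=\sigma_i+\sigma_-$, formulas
(\ref{stay}) and (\ref{zn}) give
$$(w-w')/\rho=y_1(\sigma_-)-y_1(\sigma_-+\sigma_i-\sigma_i')+O(D)\geq c/N
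\quad\text{for all }\rho.$$
Put $t_*=K\log(1/\eps)$ and define $r$ by $\cosh r=e^{t_*-\sigma}$. Then
$6\leq\cosh r\leq\eps^{-K}$, and (\ref{subst}) gives
$r|u-u'|(t_*,r)\geq c\eps^{aK}/N$. Radial functions satisfy
$r|u(r)|\leq C\|u\|_{H^1}$. Hence $\I_K$ contains $N^K$ points at mutual
distance at least $cN^{-1-qaK}$. Letting $n\to\infty$, we obtain
$\dim_F\I_K\geq K/(1+qaK)$.
\end{proof}

\begin{Rem}
These examples satisfy all the hypotheses of the main theorem of \cite{P}. For
$K\leq1/\alpha$ they show that Theorem \ref{sum} is sharp up to a constant
factor. For $K\geq1/\alpha$ they give $\dim_F\I_K\geq c_k/\alpha$, so the same
is true of (\ref{clean}). In particular Theorem \ref{main} fails in every class
$C^k$ with $k$ finite.

Rescaling $t$ and $x$ by the factor $a$, we get examples with $\alpha=2$ and
$\beta=1$ in which $\int V_e^p\leq Ca^{3-2p}$ and $\dim_F\I\geq c/a$. So no
estimate $\dim_F\I\leq C(1+\sup_e\int V_e^p)$ with $p<2$ holds under Hypotheses
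\ref{h1} and \ref{h2}, even for fixed $\Omega$, $\alpha$ and $\beta$.
\end{Rem}

\section{Dissipative equations: the exact dimension of the attractor}

Let $F(x,u)=\int_0^uf(x,s)\,ds$. We add the dissipativeness condition used in
\cite{P}.

\begin{Hyp}\label{h4}
For some $\mu>0$ and $c\in L^1(\Omega)$, we have $F(x,u)\leq c(x)$ and
$f(x,u)u-\mu F(x,u)\leq c(x)$.
\end{Hyp}

Then (\ref{eq}) has a compact global attractor $\mathcal A_\alpha$ for every
$\alpha>0$ \cite{PR}. Its set of equilibria $\Eq$ does not depend on $\alpha$,
and $\|e\|_{H^1_0}^2\leq(1+\mu)\|c\|_{L^1}$ on $\Eq$. So the integrals of $V_e$
above are controlled by the data of the equation. Let $i(e)$ be the number of
negative eigenvalues of $\mathbf L_e$.

\begin{Cor}
Assume Hypotheses \ref{h1}, \ref{h2} and \ref{h4}. Then
$\dim_F\mathcal A_\alpha\leq C(1+\alpha^{-1})$, with $C$ independent of
$\alpha$. Under Hypothesis \ref{h3},
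$\sup_{\alpha>0}\dim_F\mathcal A_\alpha<\infty$. If in addition $f$ is smooth,
then
$$\max_{e\in\Eq}i(e)\leq\dim_H\mathcal A_\alpha\leq\dim_F\mathcal A_\alpha\leq\max_{e\in\Eq}m(e).$$
If $f$ is smooth and all equilibria are hyperbolic, these four numbers are
equal for every $\alpha>0$.
\end{Cor}

\begin{proof}
The upper bounds are Theorems \ref{general}, \ref{sum} and \ref{main}. The
attractor contains the local unstable manifold of $e$, which has dimension
$i(e)$. Hyperbolic equilibria are isolated, so in the last case $\Eq$ is
finite.
\end{proof}

For example, let $f(x,u)=\omega(x)u-u^3$ with $\omega\in L^2\cap L^\infty$, and
suppose that $0$ is not an eigenvalue of $\A-\omega$. Then $f$ is analytic, and
$\mathbf L_e\geq\mathbf L_0=\A-\omega$ for every equilibrium $e$. Hence, for
every open set $\Omega$ and every $\alpha>0$,
$$\dim_H\mathcal A_\alpha=\dim_F\mathcal A_\alpha
=\#\{\text{negative eigenvalues of }\A-\omega\}.$$
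Weyl's law for large multiples of $\omega$ then shows that the exponent $3/2$
in Theorem \ref{main} is optimal.

\begin{Rem}
Two questions are not settled here. We do not know whether Theorem \ref{main}
holds for smooth, non-analytic $f$ with infinitely many equilibria. Also,
$\beta$ and $f$ vary with $\alpha$ in Theorem \ref{example}, and we do not know
whether the order $1/\alpha$ can be attained with $\Omega$, $\beta$ and $f$ all
fixed. For attractors, this would require a non-analytic $f$ with infinitely
many equilibria.
\end{Rem}

\end{document}
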